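\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{MonThm}{Theorem}
\newtheorem{MonCoro}[MonThm]{Corollary}
\newtheorem*{theo*}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\X}{\mathfrak X}
\newcommand{\Yy}{\mathfrak Y}
\newcommand{\Gg}{\mathcal G}
\newcommand{\q}{\mathbf q}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dv}{div}

\title[Closed minimal submanifolds in rank $2$]{Closed minimal submanifolds for maximal representations in rank $2$}
\author{Claude}
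\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collier, Tholozan and Toulisse proved that a maximal representation of a closed surface group into a Hermitian Lie group of rank $2$ has a unique equivariant minimal surface. We remove all topological hypotheses from this statement. In the associated locally symmetric space, their surface is the only closed minimal submanifold of dimension at least $2$, in any genus and any homotopy class, and even among stationary varifolds. The proof attaches to each complete maximal surface of $\HH^{2,n}$ an explicit vector field on the Riemannian symmetric space whose divergence along every $2$-plane is non-negative.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Gamma$ be the fundamental group of a closed oriented surface $\Sigma$ of genus at least two, and let $G$ be a Hermitian Lie group with symmetric space $\X$. As in \cite{BIW}, we scale the irreducible factors of $\X$ so that they have the same minimal holomorphic sectional curvature. A representation $\rho:\Gamma\to G$ is \emph{maximal} when its Toledo invariant is as large as possible. It is then discrete and faithful \cite{BIW}, so that
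\[\X_\rho=\rho(\Gamma)\backslash\X\]
is a complete non-positively curved manifold with the homotopy type of $\Sigma$. The purpose of this paper is to find all closed minimal submanifolds of $\X_\rho$ of dimension at least $2$ when $G$ has rank $2$.

\subsection*{Uniqueness in one homotopy class}

Labourie showed that $\X_\rho$ contains a branched minimal surface in the homotopy class of $\Sigma$, and conjectured in the parallel setting of Hitchin representations that such a surface is unique \cite{Lab08}. Uniqueness was obtained by Schoen for $\mathrm{PSL}(2,\R)^2$ \cite{Schoen}, by Labourie for Hitchin representations in rank $2$ \cite{Lab17}, and by Collier and Alessandrini--Collier for maximal representations into $\mathrm{PSp}(4,\R)$ \cite{Col,AC}. The general result for maximal representations is the following.

\begin{theo*}[Collier--Tholozan--Toulisse \cite{CTT}]
If $G$ has rank $2$ and $\rho$ is maximal, then exactly one point of the Teichm\"uller space of $\Sigma$ makes the $\rho$-equivariant harmonic map $\widetilde\Sigma\to\X$ conformal. This map is an embedding.
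\end{theo*}

We denote by $\Sigma_\rho\subset\X_\rho$ the resulting surface. It is the Gauss image of a maximal surface in the pseudo-hyperbolic space $\HH^{2,n}$, and the theorem is deduced from the uniqueness of that maximal surface. This pseudo-Riemannian uniqueness has since been extended to surfaces without symmetry \cite{LTW} and to higher dimensions \cite{SST}. The Gauss images are studied further in \cite{BDL}, and infinitesimal rigidity for other cyclic surfaces in \cite{LZ}.

These results do not rule out further closed minimal surfaces in $\X_\rho$: one with additional handles, say, or a null-homologous or non-orientable one. The holonomy of such a surface is not maximal, and it has no associated maximal surface in $\HH^{2,n}$.

\subsection*{Uniqueness in all homotopy classes}

Recall that a \emph{$k$-varifold} is a Radon measure $V$ on the bundle of unoriented tangent $k$-planes. It is \emph{stationary} if $\int\dv_\Pi Z\,dV(\Pi)=0$ for every compactly supported vector field $Z$, where $\dv_\Pi Z$ is the trace on $\Pi$ of the quadratic form $\xi\mapsto\scal{\nabla_\xi Z}{\xi}$. Closed minimal submanifolds, possibly immersed, branched or singular, are examples.

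\begin{MonThm}\label{t:main}
Let $\rho$ be a maximal representation of $\Gamma$ into a Hermitian Lie group of rank $2$, and let $V$ be a non-zero compactly supported stationary $k$-varifold in $\X_\rho$, with $k\geq2$. Then $k=2$ and $V$ is a constant multiple of $\Sigma_\rho$.
\end{MonThm}

\begin{MonCoro}\label{c:main}
Every non-constant weakly conformal harmonic map from a closed connected Riemann surface to $\X_\rho$ is a holomorphic or anti-holomorphic branched covering of $\Sigma_\rho$.
\end{MonCoro}

The corollary classifies the $\rho\circ\varphi$-equivariant minimal surfaces for every homomorphism $\varphi$ from a closed surface group to $\Gamma$. The uniqueness theorem of \cite{CTT} is the case $\varphi=\mathrm{id}$.

The model for Theorem \ref{t:main} is Uhlenbeck's theorem on almost-Fuchsian $3$-manifolds \cite{Uhl}, which assumes that the principal curvatures are small. In higher codimension, the closest results we know are those of Tsai--Wang \cite{TW} and Lotay--Schulze \cite{LS}. They give uniqueness inside a tubular neighborhood, under a pointwise hypothesis called strong stability. Theorem \ref{t:main} is global and holds for every maximal representation.

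\begin{rmk}
The restriction on the rank is necessary. Markovi\'c showed that uniqueness fails for maximal representations into $\mathrm{PSL}(2,\R)^3$, already in the homotopy class of $\Sigma$ \cite{Mar}; see \cite{SS} for Hitchin representations. The restriction $k\geq2$ is necessary because of closed geodesics. We do not treat Hitchin representations into $\mathrm{SL}(3,\R)$ or $\mathrm G_2$.
\end{rmk}

There is also a version without a group. Let $\X_n$ be the symmetric space of $\SO_0(2,n+1)$, seen as the space of positive definite planes in $\R^{2,n+1}$. The \emph{Gauss image} of a complete maximal surface $M\subset\HH^{2,n}$ is the minimal surface $\Gg_M=\{T_xM\mid x\in M\}\subset\X_n$.

\begin{MonThm}\label{t:boundary}
Let $M\subset \HH^{2,n}$ be a complete maximal surface and $S$ a compact connected Riemann surface with non-empty boundary. If $u:S\to\X_n$ is a smooth weakly conformal harmonic map with $u(\partial S)\subset\Gg_M$, then $u(S)\subset\Gg_M$.
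\end{MonThm}

\subsection*{An expanding vector field and strategy of the proof}

All these statements come from one construction.

\begin{MonThm}\label{t:field}
Let $M\subset\HH^{2,n}$ be a complete maximal surface. There is a smooth vector field $Z$ on $\X_n$, invariant under the stabilizer of $M$ and vanishing on $\Gg_M$, such that
\[\dv_\Pi Z\geq0\]
for every tangent $2$-plane $\Pi$. Equality holds only for the tangent planes of $\Gg_M$.
\end{MonThm}

It follows from \cite{CTT} that $\X_n$ fibers over $M$ with totally geodesic fibers, and that $\Gg_M$ is a section. The fibers are not orthogonal to $\Gg_M$, so a field that is radial in the fibers contracts some planes near $\Gg_M$. We correct it with a horizontal term built from the second fundamental form $h$ of $M$, and let the radial part dominate far from $\Gg_M$. In contrast with \cite{Uhl,TW}, we do not look for $Z$ among gradients.

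The correction makes $\nabla h$ appear in the divergence. In Section \ref{s:surfaces} we bound $\nabla h$ with explicit constants that do not depend on $n$. In Section \ref{s:field} we compute $\nabla Z$ and reduce Theorem \ref{t:field} to an inequality between five real numbers, which is checked in Appendix \ref{a:ineq}. The applications are in Section \ref{s:closed}.

\section{Maximal surfaces in $\HH^{2,n}$}\label{s:surfaces}

In this section we fix notation and prove the gradient estimate.

\subsection{Structure equations}

Let $\q$ be the bilinear form of $\R^{2,n+1}$. A \emph{complete maximal surface} is a connected space-like surface of $\HH^{2,n}$ with complete induced metric and zero mean curvature. We use two known facts.

\begin{itemize}
\item[(F1)] Such a surface is an embedded disc, and each negative definite subspace of dimension $n+1$ meets it in exactly one point \cite[Section 3]{CTT}.
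\item[(F2)] The group $\SO_0(2,n+1)$ acts cocompactly on the space of pointed complete maximal surfaces, with the topology of smooth convergence on compact sets (\cite{LTW}; see also \cite{LT}).
\end{itemize}

Lift $M$ to the quadric $\{\q(x,x)=-1\}$. At $x\in M$ we have an orthogonal splitting $\R^{2,n+1}=T\oplus\R x\oplus N$, with $T=T_xM$. A dot denotes the Euclidean product $\q$ on $T$ and $-\q$ on $N$, and $\scal\cdot\cdot$ denotes the induced product on $\Hom(T,N)$. Let $h$ be the second fundamental form and $h_v=h(v,\cdot)\in\Hom(T,N)$. The flat derivatives of $x$, of a tangent field $v'$ and of a normal field $\nu$ are
\begin{equation}\label{e:structure}
D_vx=v,\qquad D_vv'=\nabla_vv'+(v\cdot v')x+h_vv',\qquad D_v\nu=\nabla_v\nu+h_v^*\nu.
\end{equation}
The tensors $h$ and $\nabla h$ are symmetric and trace-free. In an orthonormal frame, set
\[b=|h_{11}|^2+|h_{12}|^2,\qquad g=\big(|h_{111}|^2+|h_{112}|^2\big)^{1/2}.\]
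Then $|h_v|^2=b|v|^2$, and the Gauss curvature of $M$ is $b-1$.

\subsection{The gradient estimate}

The first inequality below is due to Cheng \cite{Cheng}; see also \cite{LT}. The other two are obtained by Bernstein's method.

\begin{prop}\label{p:gradient}
On a complete maximal surface, $\kappa=1-b$ satisfies
\[\kappa\geq0,\qquad 4g^2\leq7\kappa^2+3,\qquad 2g^2\leq5\kappa+\kappa^2.\]
\end{prop}

\begin{proof}
Let $\partial$ and $\bar\partial$ be the covariant derivatives along $\mathbf e=(e_1-ie_2)/\sqrt2$ and $\bar{\mathbf e}$, and extend the dot product $\mathbb C$-bilinearly. Put
\[\beta=h(\mathbf e,\mathbf e),\qquad\beta'=\partial\beta,\qquad\sigma=\beta\cdot\beta.\]
Then $|\beta|^2=b$, $|\beta'|^2=2g^2$ and $|\sigma|\leq b$. The Codazzi equation reads $\bar\partial\beta=0$. For an $N\otimes\mathbb C$-valued differential $\phi$ of degree $k$, the Gauss and Ricci equations give
\[\bar\partial\partial\phi-\partial\bar\partial\phi=-k\kappa\phi+(\phi\cdot\bar\beta)\beta-(\phi\cdot\beta)\bar\beta.\]
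Taking $\phi=\beta$, we get $\bar\partial\beta'=(3b-2)\beta-\sigma\bar\beta$, and hence
\begin{align*}
|\bar\partial\beta'|^2&=(2-3b)^2b+(4-5b)|\sigma|^2,\\
\partial\bar\partial\beta'&=(3b-2)\beta'+3(\beta'\cdot\bar\beta)\beta-2(\beta'\cdot\beta)\bar\beta.
\end{align*}
Since $\partial b=\beta'\cdot\bar\beta$, the commutation rule with $k=3$ leads to
\begin{align*}
\bar\partial\partial b&=|\beta'|^2+(3b-2)b-|\sigma|^2\ \geq\ |\beta'|^2-2b\kappa,\\
\bar\partial\partial|\sigma|^2&=4|\beta'\cdot\beta|^2-4\kappa|\sigma|^2,\\
\bar\partial\partial|\beta'|^2&=|\partial\beta'|^2+|\bar\partial\beta'|^2+(9b-7)|\beta'|^2+7|\partial b|^2-5|\beta'\cdot\beta|^2.
\end{align*}
By (F2), any continuous function of $b$, $|\sigma|$ and $|\beta'|$ attains its maximum over all pointed complete maximal surfaces. At a maximum of $b$, the first line gives $b\leq1$.

Now consider
\[\Psi_1=|\beta'|^2+\tfrac54|\sigma|^2-\tfrac72\kappa^2-\tfrac32,\qquad\Psi_2=|\beta'|^2-5\kappa-\kappa^2.\]
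In $\bar\partial\partial\Psi_1$ the terms $|\partial b|^2$ and $|\beta'\cdot\beta|^2$ cancel. Using $|\sigma|\leq b\leq 1$,
\begin{align*}
\bar\partial\partial\Psi_1&\geq2b|\beta'|^2-b(2-3b)(5-4b)-(8-7b)|\sigma|^2\\
&\geq2b\big(|\beta'|^2-\tfrac52\kappa(2-b)\big)\geq2b\big(\Psi_1+\tfrac b2-\tfrac{b^2}4\big)\geq2b\Psi_1.
\end{align*}
Using also $|\beta'\cdot\beta|^2\leq b|\beta'|^2$, we find in the same way
\[\bar\partial\partial\Psi_2\geq2b|\beta'|^2+4b\kappa^2-2b\kappa(5+2\kappa)\geq2b\Psi_2.\]
Moreover $\bar\partial\partial b\geq\Psi_i$ for $i=1,2$, because $2b\kappa\leq\frac54(1-b^2)\leq5\kappa$. Thus, for $\epsilon>0$,
\[\bar\partial\partial(\Psi_i+\epsilon b)\geq(2b+\epsilon)\Psi_i.\]
At a maximum of $\Psi_i+\epsilon b$ we therefore have $\Psi_i\leq0$, so $\Psi_i\leq\epsilon$ everywhere. Letting $\epsilon\to0$ concludes the proof.
\end{proof}

\begin{coro}\label{c:nodes}
The point $(b,g)$ lies on or below the polygonal line with vertices
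\[(0,\,1.582),\quad(0.2,\,1.368),\quad(0.4,\,1.175),\quad(\tfrac23,\,0.98),\quad(1,\,0.4).\]
This remains true if the second and third vertices are omitted.
\end{coro}

\begin{proof}
For $b\leq\frac23$, use the convexity of $\frac12\sqrt{7\kappa^2+3}$. For $b\geq\frac23$, use that $5\kappa+\kappa^2\leq2(0.4+1.74\kappa)^2$ for all real $\kappa$.
\end{proof}

\section{The expanding vector field}\label{s:field}

In this section we prove Theorem \ref{t:field}. We work with the $1$-form $\alpha$ dual to $Z$. Since $\X_n$ is totally geodesic in $\X_{n+1}$ and $\alpha$ can be restricted, we may assume that $n\geq2$.

\subsection{Construction}

A tangent vector at $P\in\X_n$ is a linear map $\xi:P\to P^\perp$. Given an orthonormal basis $(\hat e_1,\hat e_2)$ of $P$, set
\[\hat\xi=\hat e_1\wedge\xi\hat e_1+\hat e_2\wedge\xi\hat e_2\in\Lambda^2\R^{2,n+1}.\]
The metric of $\X_n$ is $|\xi|^2=-\q(\hat\xi,\hat\xi)$. If $\xi$ is the velocity of a geodesic, then $\hat\xi$ is constant: it generates the transvections along that geodesic.

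By (F1), $P^\perp$ meets $M$ in a single point $x$. The intersection is transverse, so $x$ depends smoothly on $P$. In the splitting at $x$, the plane $P$ is the graph of a linear map $Y:T\to N$ of operator norm less than $1$, and $\Gg_M=\{Y=0\}$. Define $\chi\in(0,1]$ and $U\in T$ by
\[\chi=\det(1-Y^*Y),\qquad U\cdot v=\scal{h_v}{Y}\quad\text{for all }v\in T.\]

\begin{defi}
With $(e_1,e_2)$ an orthonormal basis of $T$, we set
\[K=\chi^{-1}\sum_ie_i\wedge Ye_i-U\wedge x,\qquad\alpha(\xi)=-\q(K,\hat\xi).\]
\end{defi}

The form $\alpha$ is smooth and vanishes on $\Gg_M$. It does not depend on the basis or on the lift of $M$, so it is invariant under the stabilizer of $M$. Differentiating along a geodesic gives $\nabla\alpha(\xi,\xi)=-\q(D_\xi K,\hat\xi)$. We have to study the quadratic form
\[Q(\xi)=\chi\,\nabla\alpha(\xi,\xi).\]

\subsection{The covariant derivative}

Fix $P$. Choose orthonormal bases $(e_i)$ of $T$ and $(n_j)$ of $N$ such that $Ye_i=t_in_i$, with $1>t_1\geq t_2\geq0$. Put $t_j=0$ for $j\geq3$ and $c_j=(1-t_j^2)^{-1/2}$. The vectors
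\[\hat e_i=c_i(e_i+t_in_i),\qquad\hat n_j=c_j(n_j+t_je_j)\]
give orthonormal bases $(\hat e_i)$ of $P$ and $(x,\hat n_j)$ of $P^\perp$. Write
\[\xi\hat e_i=a_ix+\sum_jm_{ji}\hat n_j,\]
so that $|\xi|^2=|a|^2+|m|^2$. We regard $a$ as a vector of $T$ and $m$ as an element of $\Hom(T,N)$. Define $v,v^*\in T$ by
\[v_i=a_i/c_i,\qquad v_i^*=\chi c_ia_i.\]
We also use the notation
\begin{gather*}
(\Lambda m)_{ji}=\frac{m_{ji}}{c_ic_j},\qquad\mathcal H(m,m')=\scal m{m'}-\sum_{i,j\leq2}t_it_jm_{ij}m'_{ji},\\
\zeta(m)=t_1m_{12}-t_2m_{21},\qquad\omega=\sqrt\chi\,\det(v,U),\qquad E(a)=t_1^2a_1^2+t_2^2a_2^2,\\
A(v,v')=h(v,U)\cdot Yv',\qquad W(v,v')=\scal{(\nabla_vh)_{v'}}{Y}.
\end{gather*}
Since $h$ is symmetric and trace-free, $\zeta(h_{v'})=\det(v',U)$ for all $v'\in T$.

\begin{prop}\label{p:derivative}
We have
\begin{align*}
Q(\xi)={}&E(a)+(A-W)(v,v^*)+\mathcal H(m,m)-\scal{\Lambda m}{h_v+h_{v^*}}+\mathcal H(h_v,h_{v^*})\\
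&+2\scal Y{m-h_v}\scal Ym+\omega\,\zeta(m).
\end{align*}
\end{prop}

\begin{proof}
Differentiating $\q(\hat e_i,x)=0$ shows that $D_\xi x=v$. The derivative of $e_i+Ye_i$ equals $\xi\hat e_i/c_i$ modulo $P$. Compute it with \eqref{e:structure}, and apply the linear map $u\mapsto u_N-Yu_T$, which vanishes on $P$. This gives
\[\nabla_\xi Y=\Lambda m-h_v+Yh_v^*Y.\]
Consequently $d\log\chi(\xi)=-2\scal Y{m-h_v}$, and
\[\nabla_\xi U\cdot v^*=W(v,v^*)+\scal{\Lambda m}{h_{v^*}}-\mathcal H(h_v,h_{v^*}).\]
Using \eqref{e:structure} again and collecting the terms in $h_v$, we obtain
\begin{align*}
D_\xi\sum_ie_i\wedge Ye_i&=x\wedge Yv+\sum_ie_i\wedge(\Lambda m)e_i-\sum_{i,j}(\Lambda h_v)_{ji}\,\hat e_i\wedge\hat n_j,\\
-D_\xi(U\wedge x)&=-\nabla_\xi U\wedge x+x\wedge h(v,U)+v\wedge U.
\end{align*}
The linear form $[\,\cdot\,]=-\q(\cdot,\hat\xi)$ satisfies
\begin{gather*}
[e_i\wedge x]=c_ia_i,\qquad[x\wedge n_j]=c_jt_ja_j,\qquad[\hat e_i\wedge\hat n_j]=m_{ji},\\
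[e_i\wedge n_j]=c_ic_j(m_{ji}-t_it_jm_{ij}),\qquad[e_1\wedge e_2]=\chi^{-1/2}\zeta(m).
\end{gather*}
Therefore
\begin{align*}
\Big[D_\xi\sum_ie_i\wedge Ye_i\Big]&=E(a)+\mathcal H(m,m)-\scal{\Lambda m}{h_v},\\
-\chi\,[D_\xi(U\wedge x)]&=-\nabla_\xi U\cdot v^*+A(v,v^*)+\omega\,\zeta(m).
\end{align*}
Finally $[\sum_ie_i\wedge Ye_i]=\scal Ym$, so the derivative of $\chi^{-1}$ contributes the term $2\scal Y{m-h_v}\scal Ym$.
\end{proof}

At a point of $\Gg_M$ the proposition reads $Q(\xi)=|m-h_a|^2=|\nabla_\xi Y|^2$. This form is non-negative and its kernel is the tangent plane of $\Gg_M$. It remains to prove that $\tr_\Pi Q>0$ for every $2$-plane $\Pi$ when $Y\neq0$.

\subsection{A lower bound}

From now on $Y\neq0$. Set
\begin{gather*}
s=t_1^2+t_2^2,\qquad p=t_1t_2,\qquad\delta=\tfrac12(t_1^2-t_2^2),\qquad\eta=1-p,\qquad\mu=1-\tfrac s2,\\
\Omega_1=\tfrac14(1-t_1^2)t_2^4,\qquad\Omega_2=\tfrac14(1-t_2^2)t_1^4,\qquad\Omega=\Omega_1+\Omega_2,\qquad w=\chi|U|^2.
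\end{gather*}
We record that
\begin{equation}\label{e:relations}
\sqrt\chi\leq\mu\leq\eta,\quad\ (1\pm p)^2=\chi+(t_1\pm t_2)^2,\quad\ \Omega_2-\Omega_1=\tfrac\delta2(1-\chi),\quad\ |U|^2\leq bs.
\end{equation}
For a quadratic form $R$ on a Euclidean plane, let $\|R\|_0$ be half the difference between its eigenvalues. This is a seminorm.

\begin{lem}\label{l:lower}
There are a linear map $L$, a quadratic form $R$ and non-negative quadratic forms $P_\pm$, all in the variable $a$, such that
\[Q(\xi)\geq\eta|m|^2-2\eta\scal m{La}+R(a),\qquad|La|^2\leq\chi b|a|^2+P_+(a)-P_-(a),\]
and
\begin{itemize}
\item[(a)] $\tr P_+\leq b\Omega+w/4$ and $\tr P_-\geq w(1+\chi/2)^2/(1+p^2)$,
\item[(b)] $\tr R=s+2\eta\chi b-\Omega_1U_1^2-\Omega_2U_2^2-2pb\Omega-pw/2$,
\item[(c)] $\|R\|_0\leq\Delta:=\Delta_0+w/2$, where
\[\Delta_0=\delta\big(1+\tfrac12pb(1-\chi)\big)+\mu\sqrt{\chi s}\,\big(g+\tfrac12bt_1\big)+\tfrac12bs\Omega_2.\]
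\end{itemize}
\end{lem}

\begin{proof}
Put $\bar v=(v+v^*)/2$ and $d=(v-v^*)/2$, so that $d_i^2=\Omega_ia_i^2$ and $\bar v_i^2=(\chi+\Omega_i)a_i^2$. Write $\bar h=h_{\bar v}$, and introduce
\[\mathcal C(m)=\mathcal H(m,m)+\scal Ym^2,\qquad\mathcal D(m,m')=\scal{\Lambda m}{m'}+\scal Ym\scal Y{m'}.\]
We have the identity
\[2\scal Y{m-h_v}\scal Ym=\scal Y{m-\bar h}^2+\scal Y{m-h_d}^2-\scal Y{\bar h}^2-\scal Y{h_d}^2.\]
Dropping the second square, Proposition \ref{p:derivative} gives
\begin{equation}\label{e:first}
Q\geq Q_1+E(a)+(A-W)(v,v^*)-(U\cdot\bar v)^2-\mathcal C(h_d),
\end{equation}
where $Q_1=\mathcal C(m)-2\mathcal D(m,\bar h)+\mathcal C(\bar h)+\omega\zeta(m)$.

The forms $\mathcal C$ and $\mathcal D$ are diagonal in the following orthonormal coordinates, with eigenvalues $C$ and $D$:
\[\begin{array}{c|c|c|c}
\text{coordinate}&C&D&\text{coefficient in }\zeta\\\hline
m_{ji},\ j\geq3&1&1/c_i&0\\
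(m_{11}\pm m_{22})/\sqrt2&1\pm p&1\pm p&0\\
(m_{12}\mp m_{21})/\sqrt2&1\pm p&\sqrt\chi&(t_1\pm t_2)/\sqrt2
\end{array}\]
Index these coordinates by $\iota$, and write $D_\iota=C_\iota\cos\phi_\iota$ with $\phi_\iota\in[0,\frac\pi2]$. Let $\omega_\iota=\omega/\sqrt8$ for the two coordinates in the last row, and $\omega_\iota=0$ for the others. Define
\[(La)_\iota=\bar h_\iota\cos\phi_\iota-\omega_\iota\sin\phi_\iota,\qquad(L'a)_\iota=\bar h_\iota\sin\phi_\iota+\omega_\iota\cos\phi_\iota,\]
so that $|La|^2+|L'a|^2=b|\bar v|^2+\omega^2/4$. In the last row $C_\iota\sin\phi_\iota=t_1\pm t_2$, by \eqref{e:relations}. Completing squares and using $C_\iota\geq\eta$,
\begin{align*}
Q_1&=\sum_\iota C_\iota\big((m-La)_\iota^2+(L'a)_\iota^2\big)-\tfrac14\omega^2\\
&\geq\eta|m|^2-2\eta\scal m{La}+\eta b|\bar v|^2-\tfrac p4\omega^2.
\end{align*}
Now $\mathcal C(h_d)\leq(1+p)b|d|^2$ and $\omega^2\leq w|a|^2$. Hence \eqref{e:first} gives the lower bound for $Q$, with
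\[R(a)=E(a)+(A-W)(v,v^*)-(U\cdot\bar v)^2-2pb|d|^2+\big(\eta\chi b-\tfrac14pw\big)|a|^2.\]

The sum of $C_\iota(L'a)_\iota$ over the last row is
\[\sqrt2\,\big(\zeta(\bar h)+\tfrac12\sqrt\chi\,\omega\big)=\sqrt2\,\det\big(\bar v+\tfrac\chi2v,\,U\big).\]
By the Cauchy--Schwarz inequality, the bound on $|La|^2$ holds with
\[P_+=b|d|^2+\tfrac14\omega^2,\qquad P_-=\det\big(\bar v+\tfrac\chi2v,\,U\big)^2/(1+p^2).\]
The ratios $\bar v_i/a_i$ and $v_i/a_i$ lie between $\sqrt\chi$ and $1$, and (a) follows.

It remains to study $R$. If $S$ is a symmetric bilinear form on $T$, the quadratic form $a\mapsto S(v,v^*)$ has diagonal entries $\chi S_{ii}$ and off-diagonal entry $\mu\sqrt\chi\,S_{12}$. Its trace is thus $\chi\tr S$, and its seminorm is at most $\mu\sqrt\chi\,\|S\|_0$.

The form $W$ is symmetric and trace-free, and $\|W\|_0\leq g\sqrt s$. For $A$, let $H_j$ be the symmetric trace-free matrix of $h\cdot Ye_j$. Then $U=H_1e_1+H_2e_2$ and $A(\cdot,e_j)=H_jU$. We have $H_iH_j=\frac12\tr(H_iH_j)\,\mathrm{Id}+\frac12[H_i,H_j]$, and the commutator is skew-symmetric. So $A$ differs from the Gram matrix $\big(\frac12\tr(H_iH_j)\big)$ by a multiple of the identity. This Gram matrix is non-negative with trace at most $bt_1^2$. Hence $A$ is symmetric and $\|A\|_0\leq\frac12bt_1^2\leq\frac12bt_1\sqrt s$. Also $\tr A=\scal{h_U}Y=|U|^2$.

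Finally, $\|E\|_0=\delta$ and $\||d|^2\|_0=\frac14\delta(1-\chi)$. The form $(U\cdot\bar v)^2$ has rank at most one and trace $w+\sum_i\Omega_iU_i^2\leq w+bs\Omega_2$. Adding up gives (b) and (c).
\end{proof}

\subsection{Traces on $2$-planes}

Write $\bar R=\frac12\tr R$.

\begin{lem}\label{l:planes}
Let $\theta\in[0,1)$. If $\theta=0$, set $F=1$. If $\theta>0$, assume that $\bar R\geq0$ and $\Delta\leq\eta+\bar R$, and set
\[F=(1-\theta)^2+\frac{4\theta\bar R}{\eta+\bar R}.\]
Then $\tr_\Pi Q>0$ for every $2$-plane $\Pi$, provided that
\begin{equation}\label{e:criterion}
\tr R-\eta\big(2\chi b+(1+\theta)\tr P_+-(1-\theta)\tr P_-\big)>\frac{F\Delta^2}{2\eta}.
\end{equation}
\end{lem}

\begin{proof}
The singular value decomposition of $\xi\mapsto a$ on $\Pi$ gives orthonormal bases $(\xi_1,\xi_2)$ of $\Pi$ and $(a^1,a^2)$ of $T$ such that the $a$-component of $\xi_i$ is a multiple of $a^i$. Put $R_i=R(a^i)$ and $L_i=|La^i|$, with $R_1\geq R_2$. By Lemma \ref{l:lower}, $Q(\xi_i)$ is at least the smaller eigenvalue of
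\[\begin{pmatrix}R_i&-\eta L_i\\-\eta L_i&\eta\end{pmatrix}.\]
Thus, with $S=\eta+\bar R$ and $X_i=\frac14(\eta-R_i)^2+\eta^2L_i^2$,
\[\tr_\Pi Q\geq S-\sqrt{X_1}-\sqrt{X_2}.\]
Here $S>0$, since \eqref{e:criterion} implies $\tr R>0$. Let $r=\frac12(R_1-R_2)\leq\Delta$ and $\tau=\theta r/S\in[0,\theta]$. The Cauchy--Schwarz inequality gives
\[(1-\tau^2)\big(\sqrt{X_1}+\sqrt{X_2}\big)^2\leq2(1+\tau)X_1+2(1-\tau)X_2.\]
On the other hand, expanding shows that
\begin{multline*}
(1-\tau^2)S^2-2(1+\tau)X_1-2(1-\tau)X_2\\
=2\eta\big(\tr R-\eta(1+\tau)L_1^2-\eta(1-\tau)L_2^2\big)-Fr^2.
\end{multline*}
This is positive by \eqref{e:criterion} and the bound on $|La|^2$.
\end{proof}

Set
\begin{align*}
\ell_\theta&=2b\Omega_2+2b\big(2p+(1+\theta)\eta\big)\Omega/s,\\
\gamma_\theta&=\frac{(1-\theta)\eta(1+\chi/2)^2}{1+p^2}-\frac p2-\frac{(1+\theta)\eta}4.
\end{align*}
By parts (a) and (b) of Lemma \ref{l:lower}, condition \eqref{e:criterion} follows from
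\begin{equation}\label{e:star}
\frac{F\Delta^2}{\eta s}+\ell_\theta-\frac{2\gamma_\theta w}s<2.
\end{equation}
The next statement is where the gradient estimate is used. It is proved in Appendix \ref{a:ineq}.

\begin{prop}\label{p:numerical}
If $s\leq0.4$ and $b\leq0.4$, then $\bar R\geq0$, $\Delta\leq\eta+\bar R$, and \eqref{e:star} holds with $\theta=\frac13$. In all other cases \eqref{e:star} holds with $\theta=0$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{t:field}]
The field $Z$ dual to $\alpha$ satisfies $\dv_\Pi Z=\chi^{-1}\tr_\Pi Q$. The points of $\Gg_M$ were treated after Proposition \ref{p:derivative}. At any other point, $\tr_\Pi Q>0$ by Lemma \ref{l:planes} and Proposition \ref{p:numerical}.
\end{proof}

\begin{rmk}\label{r:higher}
If $\Pi$ has dimension $k\geq3$, then $(k-1)\dv_\Pi Z$ is the sum of the divergences along the coordinate $2$-planes of an orthonormal basis. At most one of these planes is tangent to $\Gg_M$, so $\dv_\Pi Z>0$.
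\end{rmk}

\section{Compact minimal submanifolds}\label{s:closed}

We now apply the first variation formula to $Z$.

\subsection{Surfaces with boundary}

\begin{proof}[Proof of Theorem \ref{t:boundary}]
We may assume that $u$ is not constant, so that it is an immersion on a dense open set. Since $u$ is harmonic and $\alpha$ vanishes at the points of $u(\partial S)$, the divergence theorem gives $\int_S\tr(u^*\nabla\alpha)=0$. Where $u$ is an immersion, the integrand is a positive multiple of the divergence of $Z$ along the tangent plane. Elsewhere it is zero. By Theorem \ref{t:field}, $u$ maps a dense subset of $S$ into the closed set $\Gg_M$.
\end{proof}

\subsection{Maximal representations}

Let $\rho$ be as in Theorem \ref{t:main}. By \cite[Theorem 5]{BIW}, $\rho(\Gamma)$ preserves a maximal subdomain of tube type $\Yy\subset\X$. This is a totally geodesic complex submanifold of rank $2$, on which the action is again maximal. Up to scale, the tube domains of rank $2$ are the spaces $\X_n$ with $n\geq1$.

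We need one fact about the normal bundle of $\Yy$. On a maximal flat of $\Yy$, the two strongly orthogonal roots of the polydisc are $\lambda_1\pm\lambda_2$, where $\lambda_1,\lambda_2$ are the singular values of $\xi:P\to P^\perp$. By the restricted root theorem \cite{Moore}, the normal space of $\Yy$ in $\X$ is the sum of the root spaces of $\frac12(\lambda_1\pm\lambda_2)$. In particular:
\begin{itemize}
\item[(F3)] A tangent vector to $\Yy$ with distinct singular values commutes with no non-zero normal vector.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t:main}]
A subgroup $\Gamma'$ of finite index acts on $\Yy\cong\X_n$ through a maximal representation into $\SO_0(2,n+1)$. Indeed, the isometry group of $\Yy$ has finitely many components, and the lifting obstruction in $H^2(\cdot\,,\mathbb Z/2)$ vanishes on a double cover. By \cite{CTT}, $\Gamma'$ acts cocompactly on a complete maximal surface $M\subset\HH^{2,n}$.

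It is enough to show that a non-zero compactly supported stationary $k$-varifold $V$ in $\Gamma'\backslash\X$, with $k\geq2$, is a multiple of $\Gamma'\backslash\Gg_M$. This applies both to the lift of the given varifold and to the lift of $\Sigma_\rho$.

Let $\pi:\X\to\Yy$ be the nearest point projection and $f=\frac12\mathrm{dist}(\cdot,\Yy)^2$. Consider a tangent vector $\xi$ at $\exp(\nu)$, where $\nu$ is normal to $\Yy$. The second variation formula gives
\[\mathrm{Hess}f(\xi,\xi)=\int_0^1\big(|J'|^2+|[\nu,J]|^2\big)\,dt,\]
where $J$ is the Jacobi field along $\exp(t\nu)$ from $d\pi(\xi)$ to $\xi$. So the Hessian is non-negative, and a vector $\xi$ in its kernel is the parallel translate of $d\pi(\xi)$, with $[\nu,d\pi(\xi)]=0$. For such $\xi$, the map $\pi$ sends the geodesic tangent to $\xi$ isometrically onto the geodesic tangent to $d\pi(\xi)$. Hence
\[\nabla(\pi^*\alpha)(\xi,\xi)=\nabla\alpha\big(d\pi(\xi),d\pi(\xi)\big).\]

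Both $f$ and $\pi^*\alpha$ descend to $\Gamma'\backslash\X$. As $V$ has compact support, it can be tested against any smooth vector field. Testing against $\nabla f$ shows that $V$-almost every plane $\Pi$ lies in the kernel of $\mathrm{Hess}f$. Testing next against the field dual to $\pi^*\alpha$ gives
\[\int\dv_{d\pi(\Pi)}Z\,dV(\Pi)=0.\]
By Theorem \ref{t:field} and Remark \ref{r:higher}, $k=2$ and $d\pi(\Pi)$ is a tangent plane of $\Gg_M$ for almost every $\Pi$.

Every tangent plane of $\Gg_M$ contains a vector with distinct singular values. To see this, choose $(e_1,e_2)$ with $|h_{11}|\geq|h_{12}|$, rotating by $\pi/4$ if necessary. The vector $\xi$ with $(a,m)=(e_1,h_{e_1})$ then has $|\xi e_1|^2=1+|h_{11}|^2>|h_{12}|^2=|\xi e_2|^2$. By (F3), $\nu=0$ for almost every $\Pi$.

Thus $V$ is carried by the tangent planes of the closed connected surface $\Gamma'\backslash\Gg_M$. Seen as a measure on this surface, it annihilates the divergence of every tangent vector field. It is therefore a constant multiple of the area measure.
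\end{proof}

\begin{proof}[Proof of Corollary \ref{c:main}]
A non-constant weakly conformal harmonic map from a closed surface defines a non-zero stationary $2$-varifold whose support is its image. By Theorem \ref{t:main} this image is $\Sigma_\rho$. The map has finitely many branch points, and it is conformal on their complement, which is connected. So it is holomorphic or anti-holomorphic.
\end{proof}

\appendix

\section{Proof of Proposition \ref{p:numerical}}\label{a:ineq}

We use only \eqref{e:relations}, Lemma \ref{l:lower}(b) and Corollary \ref{c:nodes}. Several of the bounds below are increasing in $g$ and convex in $(b,g)$. It is enough to check such a bound at the vertices listed in Corollary \ref{c:nodes}.

\subsection{The case $s\leq0.4$}

Here $p\leq0.2$, $\eta\geq\mu\geq0.8$, $0.6\leq\chi\leq1-0.9s$ and $w\leq0.256\,b$. Put $H_0=\Delta_0/\sqrt{\eta s}$.

From $\delta^2+p^2=s^2/4\leq0.04$ we get $p\delta\leq s^2/8$ and $\delta^2\leq1.04\,\eta s^2/4$. Hence
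\[\frac{\delta}{\sqrt{\eta s}}\leq0.51\sqrt s,\qquad\frac{pb\delta(1-\chi)+bs\Omega_2}{2\sqrt{\eta s}}\leq\frac{3bs^3}{16\sqrt{\eta s}}\leq0.04\,b\sqrt s.\]
Moreover $\mu\sqrt{\chi/\eta}\leq\mu^{3/2}\leq1-0.71s$ by convexity, and $\sqrt s\leq0.2+1.25s$. Therefore
\[H_0\leq g(1-0.71s)+(0.51+0.54\,b)(0.2+1.25s).\]
At the five vertices, the right-hand side is at most, respectively,
\begin{gather*}
1.684-0.485s,\qquad1.492-0.198s,\qquad1.321+0.074s,\\
1.154+0.392s,\qquad0.61+1.029s.
\end{gather*}
For $s\leq0.4$ this list is decreasing. In particular $\Delta_0\leq0.943\sqrt\eta$. For $\theta\leq\frac13$ we also have $\ell_\theta\leq b(s^2/2+0.74s)\leq bs$, since $\Omega\leq s^2/4$.

Suppose first that $b\leq0.4$, and take $\theta=\frac13$. By Lemma \ref{l:lower}(b),
\[s/2\leq\bar R\leq s/2+\eta\chi b,\]
because $\eta\chi b\geq0.48\,b$ exceeds the sum of the negative terms. So $\eta+\bar R\geq1\geq\Delta$, and $\bar R/\eta\leq b(1-0.9s)+0.625s$. Bounding the concave function $r\mapsto r/(1+r)$ by its tangents at $0.2$ and $0.4$, we get
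\[F\leq0.667+0.413s\ \text{ if }b\leq0.2,\qquad F\leq0.826+0.181s\leq0.9\ \text{ if }b\leq0.4.\]

The terms of \eqref{e:star} that involve $w$ add up to
\[\frac ws\Big(\frac F\eta\big(\Delta_0+\tfrac w4\big)-2\gamma_\theta\Big),\]
and we claim that this is non-positive. If $b\leq0.4$ and $\theta=\frac13$, the first term in the parentheses is at most $0.9\,(1.055+0.032)<1$, while $\gamma_\theta\geq0.8\cdot0.75-0.1=\frac12$. If $\theta=0$, the first term is at most $1.14$, while $\gamma_0\geq1$.

It thus suffices to show that $FH_0^2+bs<2$. We have:
\[\begin{array}{c|c|l|c}
b&\theta&\text{bound for }FH_0^2+bs&\text{bound on }[0,0.4]\\\hline
0\leq b\leq0.2&1/3&(0.667+0.413s)(1.684-0.485s)^2+0.2s&1.94\\
0.2\leq b\leq0.4&1/3&(0.826+0.181s)(1.492-0.198s)^2+0.4s&1.96\\
0.4&0&(1.321+0.074s)^2+0.4s&1.99\\
2/3&0&(1.154+0.392s)^2+2s/3&1.99\\
1&0&(0.61+1.029s)^2+s&1.45
\end{array}\]
Indeed, the first polynomial is at most $1.892+0.282s-0.478s^2$, and the other four are increasing in $s$. By convexity, the last three rows cover $0.4\leq b\leq1$.

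\subsection{A bound for the remaining cases}

From now on $\theta=0$. Put $z=t_1^2$ and $H=\Delta/\sqrt{\eta s}$. We claim that
\begin{equation}\label{e:loss}
\ell_0-\frac{2\gamma_0w}s\leq b\Big(\frac{9z}{16}+\frac{z^2}2\Big).
\end{equation}
Since $t_2^2(1-z)\leq z(1-t_2^2)=z-p^2$, we have $\Omega\leq\frac14(z-p^2)s$. Also $\Omega_2=\frac14z(z-p^2)$, so
\[\ell_0\leq\tfrac b2(z-p^2)(1+z+p).\]
If $p\leq\frac12$, then $\gamma_0\geq\frac25-\frac38>0$. If $p\geq\frac12$, then $\gamma_0\geq\frac14(1-3p)$, $\chi\leq\eta^2\leq p\eta$ and $\eta(3p-1)\leq p^2$. In both cases $-2\gamma_0w/s\leq\frac12bp^3$. The left-hand side of \eqref{e:loss} is therefore at most
\[\tfrac b2\big(z+z^2+zp-(1+z)p^2\big),\]
and $zp-(1+z)p^2\leq z(p-2p^2)\leq z/8$. This proves the claim.

It remains to show that
\[\Xi:=H^2+b\Big(\frac{9z}{16}+\frac{z^2}2\Big)<2.\]
We replace $w$ by its upper bound $\chi bs$, and use the three vertices $(0,1.582)$, $(\frac23,0.98)$ and $(1,0.4)$.

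\subsection{The case $s\geq0.4$ and $z\leq\frac12$}

Here $s\leq1$, $p\leq\frac12$ and $1-\chi\leq\frac34$. Write $\Omega_2=\Omega_1+\frac\delta2(1-\chi)$, and note that $\Omega_1\leq\frac14p^2\sqrt\chi$. This gives
\[\frac\Delta{\sqrt s}\leq\sqrt\chi\,\Big(\mu(g+b\sqrt s)+\frac{bp}{16}\Big)+(t_1-t_2)\,\frac{t_1+t_2}{2\sqrt s}\Big(1+\frac{3b}8\Big).\]
We have $\chi+(t_1-t_2)^2=\eta^2$ and $(t_1+t_2)^2/s\leq1+5p$. By the Cauchy--Schwarz inequality,
\[H^2\leq(1-p)\bigg(\Big(\mu(g+b\sqrt s)+\frac{bp}{16}\Big)^2+\frac{1+5p}4\Big(1+\frac{3b}8\Big)^2\bigg).\]
At the first two vertices, $\mu(g+b\sqrt s)$ decreases for $s\geq0.4$. At the third, use $\mu\sqrt s\leq(2/3)^{3/2}<0.545$. Maximizing a quadratic in $p$ and adding $13b/32$, we obtain:
\[\begin{array}{c|c|c|c}
b&\mu(g+b\sqrt s)\leq&H^2\leq&\Xi\leq\\\hline
0&1.266&(1-p)(1.86+1.25p)&1.86\\
2/3&1.122&(1-p)(1.65+2.05p)&1.95\\
1&0.865&(1-p)(1.23+2.48p)&1.80
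\end{array}\]

\subsection{The case $z\geq\frac12$}

Write $t_2=rt_1$ with $r\in[0,1]$. Then $p\leq r$ and $\eta=1-zr\geq1-r$. On $[0,1]$ we have the elementary inequalities
\begin{align*}
(1-r)(1+r)^2&\leq1.12\,(1+r^2),\\
(1-r)(1+r)^2(1+r/2)^2&\leq1.48\,(1+r^2),\\
(1+r^2)(1-zr^2)^2&\leq1.44\,(1-zr).
\end{align*}
The first two follow from $r\leq0.12+2.12r^2$ and $2r\leq0.48+1.23r^2+1.75r^3+1.25r^4$. The third is convex in $z$. At $z=\frac12$ it follows from $0.72r\leq0.44+r^4/2$, and at $z=1$ from $r\leq0.44+r^4+r^5$.

The first two inequalities, interpolated in $b$, and the third one give respectively
\[\frac{\delta(1+pb/2)}{\sqrt{\eta s}}\leq(0.53+0.08\,b)\sqrt z,\qquad\sqrt{\frac s\eta}\,(1-t_2^2)\leq1.2\sqrt z.\]
Maximizing over $t_2$ shows that
\[\sqrt{\chi/\eta}\leq\psi(z):=\Big(\frac{2(1-z)}{1+\sqrt{1-z}}\Big)^{1/2}.\]
Finally $\chi+\Omega_2=(1-t_2^2)(1-z/2)^2$, $\mu\leq1-z/2$ and $\sqrt z\,(1-z/2)\leq(2/3)^{3/2}$. Altogether,
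\[H\leq(0.53+0.08\,b)\sqrt z+\big(g(1-\tfrac z2)+0.273\,b\big)\psi(z)+0.327\,b\,(1-\tfrac z2).\]

The function $\psi$ is concave, because $(\psi^2)'=-(2+y)/(1+y)^2$, with $y=\sqrt{1-z}$, decreases with $z$. So $\sqrt z$ and $\psi$ lie below their tangents. At the first two vertices we use the tangents at $z=\frac12$. At the third we use the tangent of $\sqrt z$ at $1$ and that of $\psi$ at $0.84$. After this substitution the bound for $\Xi$ is convex in $z$, so only the endpoints need to be checked:
\[\begin{array}{c|c|c|c|c}
b&\sqrt z\leq&\psi\leq&z=1/2&z=1\\\hline
0&0.354+0.708z&1.07-0.6z&1.67&0.88\\
2/3&0.354+0.708z&1.07-0.6z&1.92&1.80\\
1&(1+z)/2&1.56-1.28z&1.92&1.89
\end{array}\]
Thus $\Xi<2$ in this case too, and Proposition \ref{p:numerical} is proved.\qed

\end{document}
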